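\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem*{theoa}{Theorem A}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{Sparse quasi-frames of translates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nitzan and Olevskii proved that the translates of a single function
along an almost lacunary sequence can form a Bessel system which is
complete in $L^2(\R)$ with an $l_q$ estimate of the coefficients, for
all $q>2$. We give a short self-contained proof. The spectrum and the
generator are defined by closed formulas from one sequence of
trigonometric polynomials. Landau's completeness theorem is not needed.

\medskip
\noindent\textbf{Keywords:} translates $\cdot$ quasi-frames $\cdot$
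Riesz products

\noindent\textbf{Mathematics Subject Classification:} 42C15 $\cdot$ 42C30
\end{abstract}

\maketitle

\section{INTRODUCTION. RESULTS.}

\subsection{}
We are concerned with systems
\begin{equation}\label{sys}
\{g(t-\lambda)\}_{\lambda\in\Lambda},\qquad g\in L^2(\R),
\end{equation}
where $\Lambda\subset\R$ is uniformly discrete, that is, the distances
between its points are bounded away from zero. Integer translates never
span $L^2(\R)$. Olevskii \cite{O} discovered that perturbed integer
translates may do so:

\begin{theoa}
If $\lambda_n-n$ is nonzero for every $n\in\Z$ and tends to zero as
$|n|\to\infty$, then for $\Lambda=\{\lambda_n\}$ and a suitable $g$ the
system \eqref{sys} spans $L^2(\R)$.
\end{theoa}

On the other hand, \eqref{sys} is never a frame \cite{CDH}. The
following weakening of the frame property comes from \cite{NO07,NO}.

\begin{defn}
Vectors $u_n$ in a Hilbert space $H$ form a $(QF)$-system if:

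$(i)$ to each $q>2$ there corresponds $C(q)$ such that every $f\in H$
is a limit of finite sums $\sum c_nu_n$ with
$\|\{c_n\}\|_{l_q}\le C(q)\|f\|$;

$(ii)$ for some $C$, the Bessel inequality
$\sum|\langle f,u_n\rangle|^2\le C\|f\|^2$ holds for all $f\in H$.
\end{defn}

\subsection{}
The purpose of this note is to simplify the proof of the main result
of \cite{NO}. We state it in its strong form (Theorems 1 and 2 there).

\begin{theo}[Nitzan and Olevskii]\label{main}
Let $0<\eps_n\to0$. Then there are $g\in L^2(\R)$ and a uniformly
discrete sequence $\Lambda=\{\lambda_n\}_{n\ge1}$ of positive numbers,
with
\begin{equation}\label{sparse}
\frac{\lambda_{n+1}}{\lambda_n}>1+\eps_n,\qquad n=1,2,\dots,
\end{equation}
for which \eqref{sys} is a $(QF)$-system in $L^2(\R)$.
\end{theo}

The proof in \cite{NO} is an induction over a dense sequence of
functions. Each of them is first approximated in measure by means of
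Landau's theorem \cite{L}. Every term of the approximant is then
multiplied by its own dilate of a Menshov-type polynomial, whose
existence is quoted from \cite{K,KO}. Finally, a weight is fitted to
the exceptional sets.

Lev and Tselishchev developed this scheme to obtain Schauder frames
\cite{LT1}, which strengthens Theorem \ref{main}, and sparse complete
systems in $L^p$ \cite{LT2}. Their proofs also start from a
completeness theorem, that of \cite{O} or of \cite{L}. See also
\cite{FLT} for the recent construction of a Schauder basis of
translates.

\subsection{}
Our observation is that arbitrary functions need not be approximated
in the construction at all. It is enough to approximate the translates
$g(t-1/k)$ of the generator itself, with errors and coefficient norms
$O(2^{-k})$. Each of them requires just one arithmetic progression in
$\Lambda$, and analyticity does the rest. This removes Landau's
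theorem, the dense sequence, and the main approximation lemma
\cite[Lemma 4]{NO}. The only lemma left is the one on Menshov-type
polynomials, and we prove it by multiplying a Riesz product by a Runge
polynomial.

Several devices are borrowed. The passage to weighted exponentials goes
back to \cite{O}. Blocks of the form $e^{i\beta x}P(rx)$, and the
padding of the spectrum until $\eps_n$ is small, appear in
\cite{KO,NO}. The Bessel inequality is obtained by majorizing the
weight, as in \cite{NO}. A zero of infinite order was used to prove
completeness of translates, for exponentially small perturbations of
$\Z$, by Olevskii and Ulanovskii \cite{OU}. The sources of the lemma
are given in section 2.2.

\section{PROOFS.}

\subsection{}
We first move to the Fourier side. For a finite sum
$Q(x)=\sum c_\lambda e^{i\lambda x}$ with distinct real frequencies,
write
\[
\spec Q=\{\lambda: c_\lambda\ne0\},\qquad
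\|Q\|_q=\Big(\sum|c_\lambda|^q\Big)^{1/q}.
\]
A norm without a subscript is that of $L^2(\R)$.

\begin{theo}\label{four}
Let $0<\eps_n\to0$. There are a positive sequence
$\Lambda=\{\lambda_n\}$ satisfying \eqref{sparse} and
$\lambda_{n+1}-\lambda_n\ge1$, and a measurable function $G$ with
$0<G(x)\le e^{-x^2}$ a.e., such that for all $q>2$ and $\eta>0$ the set
\[
K(q,\eta)=\{QG:\ \spec Q\subset\Lambda,\ \|Q\|_q\le\eta\}
\]
is dense in $L^2(\R)$.
\end{theo}

To deduce Theorem \ref{main}, put
\[
g(t)=\widehat G(t)=\frac1{\sqrt{2\pi}}\int_\R G(x)e^{-ixt}\,dx .
\]
The Fourier transform is unitary and takes $u_n=e^{i\lambda_nx}G$ to
$g(t-\lambda_n)$, so we only have to check Definition 1 for $\{u_n\}$.
Taking $\eta=\|f\|$ for $f\neq 0$, we get $(i)$ with $C(q)=1$. Further,
$|\lambda_n-\lambda_l|\ge|n-l|$ and $2|c_nc_l|\le|c_n|^2+|c_l|^2$, so
\begin{align*}
\Big\|\sum c_nu_n\Big\|^2
&\le\int_\R\Big|\sum c_ne^{i\lambda_nx}\Big|^2e^{-2x^2}dx\\
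&=\sqrt{\frac\pi2}\,\sum_{n,l}c_n\overline{c_l}\,
  e^{-(\lambda_n-\lambda_l)^2/8}\le C\sum|c_n|^2,
\end{align*}
where $C=\sqrt{\pi/2}\,\sum_{j\in\Z}e^{-j^2/8}$. This is the dual form
of $(ii)$.

\subsection{}
Let $m$ be the normalized Lebesgue measure on $\R/2\pi\Z$. It is
preserved by the map $x\mapsto rx$ for every positive integer $r$.

\begin{lem}\label{men}
For any $q>2$ and $0<\delta<1$ there is a trigonometric polynomial $P$
with positive integer frequencies such that
\[
\|P\|_q<\delta,\qquad m\{|P-1|>\delta\}<\delta .
\]
\end{lem}

The statement is known, see \cite[Lemma 4.1]{KO} and \cite{KN}; a proof
by Blaschke products and van der Corput's estimate is given in
\cite{CEZ}. The argument below combines the classical decay of Riesz
products \cite[Ch.~V, \S7]{Z} with a ``special product'' as in
\cite{KO}. We use Runge's theorem \cite[Theorem 13.7]{R}: a function
holomorphic near a compact plane set with connected complement is a
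uniform limit of polynomials on that set.

\begin{proof}
For $N\ge2$ consider the Riesz product
\[
\Pi_N(x)=\prod_{j=0}^{N-1}(1+a\cos3^jx)>0,\qquad
a=\sqrt{\frac{\log N}{N}}<1 .
\]
The numbers $\sum_{j<N}\sigma_j3^j$, $\sigma_j\in\{0,\pm1\}$, are
distinct and lie in $(-3^N,3^N)$. Hence the constant term of $\Pi_N$ is
$1$ and, since $q>2$,
\begin{equation}\label{small}
\|1-\Pi_N\|_q^q=\big(1+2(a/2)^q\big)^N-1\le e^{Na^q}-1\to0
\qquad(N\to\infty).
\end{equation}
The inequality $\log(1+t)\le t-t^2/4$, $|t|<1$, gives
\[
\log\Pi_N(x)\le-\frac{\log N}{8}
+\sum_{j=0}^{N-1}\Big(a\cos3^jx-\frac{a^2}{8}\cos(2\cdot3^jx)\Big).
\]
By orthogonality, the last sum has mean square at most $Na^2=\log N$.
By Chebyshev's inequality, it exceeds $\frac1{16}\log N$ only on a set
of measure at most $256/\log N$. Elsewhere $\Pi_N\le N^{-1/16}$. Thus
\begin{equation}\label{meas}
\Pi_N\to0\quad\text{in measure.}
\end{equation}

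By Runge's theorem, there is an algebraic polynomial $p$ with
$|p(z)-1/z|<\delta/2$ on a closed arc of the unit circle of normalized
length $1-\delta/2$. Then $R(x)=e^{ix}p(e^{ix})$ has positive integer
frequencies, and $m\{|R-1|>\delta/2\}\le\delta/2$. Put
\[
P(x)=\big(1-\Pi_N(x)\big)R(3^Nx).
\]
The frequencies of the second factor are at least $3^N$, so those of
$P$ are positive integers. By the triangle inequality,
\begin{gather*}
\|P\|_q\le\|R\|_1\,\|1-\Pi_N\|_q,\\
|P(x)-1|\le|R(3^Nx)-1|+\|R\|_1\,\Pi_N(x).
\end{gather*}
As $R$ does not depend on $N$, \eqref{small} and \eqref{meas} show that
any sufficiently large $N$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
For $k=1,2,\dots$ let $P_k$ be given by Lemma \ref{men} with $q=2+1/k$
and $\delta=2^{-k}$, and let $d_k\ge1$ be its degree.

\medskip
\emph{The spectrum.} Fix an integer $M>2(1+\sup_n\eps_n)$ and positive
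integers $n_k$ such that
\[
n_{k+1}\ge n_k+d_k,\qquad \eps_n<1/d_k\quad\text{for all }n\ge n_k .
\]
Set $r_k=M^{n_k}$. We take the geometric progression $\{M^n\}$ and
replace disjoint blocks of it by arithmetic progressions:
\[
\lambda_n=
\begin{cases}
jr_k+1/k, & n=n_k+j-1,\quad 1\le j\le d_k,\quad k\ge1,\\
M^n, & \text{for all other }n\ge1.
\end{cases}
\]
If $\lambda_n=jr_k+1/k$ and $\lambda_{n+1}$ lie in the same block, then
$j<d_k$, their difference is $r_k\ge1$, and
\[
\frac{\lambda_{n+1}}{\lambda_n}=1+\frac{r_k}{jr_k+1/k}
\ge1+\frac1{d_k}>1+\eps_n .
\]
In all other cases $\lambda_{n+1}\ge M^{n+1}$. Since $j\le M^{j-1}$, we
always have $\lambda_n\le M^n+1\le2M^n$. So the ratio is at least
$M/2>1+\eps_n$, and the difference is at least $(M-2)M^n\ge1$.

\medskip
\emph{The generator.} Define
\[
S(x)=\sup_{k\ge1}2^k|P_k(r_kx)-1|,\qquad
G(x)=\frac{e^{-x^2}}{1+S(x)} .
\]
The $k$-th term under the supremum is $2\pi$-periodic, and exceeds $1$
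on a set of $m$-measure less than $2^{-k}$. By the Borel--Cantelli
lemma, $S$ is finite a.e. Hence $0<G(x)\le e^{-x^2}$ a.e.\ on $\R$.

The polynomial $Q_k(x)=e^{ix/k}P_k(r_kx)$ has its spectrum in the
$k$-th block of $\Lambda$. By the definitions of $P_k$ and $G$,
\begin{equation}\label{key}
\|Q_k\|_{2+1/k}<2^{-k},\qquad
|Q_k(x)-e^{ix/k}|\,G(x)\le2^{-k}e^{-x^2}\quad\text{a.e.}
\end{equation}

\medskip
\emph{Density.} Suppose that $K(q,\eta)$ is not dense, for some $q>2$
and $\eta>0$. This set is convex and invariant under multiplication by
unimodular constants. By the Hahn--Banach theorem, there is a nonzero
$f\in L^2(\R)$ such that $|\langle\,\cdot\,,f\rangle|$ is bounded on
it. By homogeneity, for some constant $A$,
\begin{equation}\label{dual}
|\langle QG,f\rangle|\le A\|Q\|_q
\qquad\text{whenever }\spec Q\subset\Lambda .
\end{equation}
Since $G(x)\le e^{-x^2}$, the function
\[
F(z)=\int_\R e^{izx}G(x)\overline{f(x)}\,dx
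\]
is entire. For $k$ so large that $2+1/k\le q$ we have
$\|Q_k\|_q\le\|Q_k\|_{2+1/k}$, so \eqref{key} and \eqref{dual} give
\[
|F(1/k)|\le|\langle Q_kG,f\rangle|+2^{-k}\int_\R e^{-x^2}|f(x)|\,dx
=O(2^{-k}).
\]
If $cz^s$ were the first nonzero term in the Taylor series of $F$ at
the origin, we would have $F(1/k)\sim ck^{-s}$ instead. Therefore
$F\equiv0$. By the uniqueness theorem for the Fourier transform in
$L^1(\R)$, $G\bar f=0$ a.e. But $G>0$ a.e., so $f=0$, a contradiction.
\end{proof}

\subsection{}
Two further properties can be read off from the formulas.

\medskip
\textbf{Remark 2.1.} The generator $g=\widehat G$ extends to an entire
function, because $G(x)\le e^{-x^2}$. This recovers
\cite[Proposition 1]{NO}.

\medskip
\textbf{Remark 2.2.} Our sparse spectrum also satisfies
$\operatorname{dist}(\lambda_n,\Z)\to0$; compare
\cite[Remark 2.4]{NO}. The shifts $1/k$ cannot be dropped, since
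$\Lambda$ would then lie in $\Z$.

\begin{thebibliography}{99}

\bibitem{CEZ} S. Charpentier, N. Espoullier, R. Zarouf,
\emph{Simultaneous polynomial approximation in Beurling--Sobolev spaces
via Blaschke products}, arXiv:2602.06798.

\bibitem{CDH} O. Christensen, B. Deng, C. Heil, \emph{Density of Gabor
frames}, Appl. Comput. Harmon. Anal. \textbf{7} (1999), 292--304.

\bibitem{FLT} D. Freeman, L. Liehr, M. A. Taylor, \emph{Structured
coordinate systems in $L^p(\R)$}, arXiv:2610.18709.

\bibitem{KN} J.-P. Kahane, V. Nestoridis, \emph{S\'eries de Taylor et
s\'eries trigonom\'etriques universelles au sens de Menchoff}, J. Math.
Pures Appl. \textbf{79} (2000), 855--862.

\bibitem{K} Y. Katznelson, \emph{An Introduction to Harmonic Analysis},
2nd ed., Dover, 1976.

\bibitem{KO} G. Kozma, A. Olevskii, \emph{Menshov representation
spectra}, J. Anal. Math. \textbf{84} (2001), 361--393.

\bibitem{L} H. J. Landau, \emph{A sparse regular sequence of
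exponentials closed on large sets}, Bull. Amer. Math. Soc. \textbf{70}
(1964), 566--569.

\bibitem{LT1} N. Lev, A. Tselishchev, \emph{Schauder frames of discrete
translates in $L^2(\R)$}, arXiv:2312.11039.

\bibitem{LT2} N. Lev, A. Tselishchev, \emph{Completeness of sparse,
almost integer and finite local complexity sequences of translates in
$L^p(\R)$}, arXiv:2502.10041.

\bibitem{NO07} S. Nitzan-Hahamov, A. Olevskii, \emph{Sparse exponential
systems: completeness with estimates}, Israel J. Math. \textbf{158}
(2007), 205--215.

\bibitem{NO} S. Nitzan-Hahamov, A. Olevskii, \emph{Frame-type families
of translates}, arXiv:0809.2326 (whose numbering we use). See also
\emph{Quasi-frames of translates}, C. R. Math. Acad. Sci. Paris
\textbf{347} (2009), 739--742.

\bibitem{O} A. Olevskii, \emph{Completeness in $L^2(\R)$ of almost
integer translates}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324}
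(1997), 987--991.

\bibitem{OU} A. Olevskii, A. Ulanovskii, \emph{Discrete translates in
function spaces}, arXiv:1612.00811.

\bibitem{R} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed.,
McGraw-Hill, 1987.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed.,
Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
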